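\documentclass[11pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,mathrsfs,theorem}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\V}{\mathscr{V}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\RMod}{R\textnormal{-}\mathbf{Mod}}
\newcommand{\PhiCts}{\Phi\textnormal{-}\mathbf{Cts}}
\newcommand{\Mnd}{\mathbf{Mnd}}
\newcommand{\Law}{\mathbf{Law}}
\newcommand{\thy}{\mathbf{th}}
\newcommand{\op}{^{\textnormal{op}}}
\newcommand{\Phibar}{\overline{\Phi}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
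\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
}
\newcommand{\proof}{\noindent{\sc Proof:} }
\def\endproof{{\parfillskip=0pt\hfill$\Box$\vskip 10pt}}

\title{Which notions of Lawvere theory are there?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lack and Rosick\'y proved that Lawvere theories for a class $\Phi$ of limits
are equivalent to monads preserving $\Phi$-flat colimits, provided that $\Phi$
satisfies a soundness axiom. We find the exact range of this equivalence. We
show that the axiom is necessary, over any base if $\Phi$ includes terminal
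objects, and for every $\Phi$ over most of the usual bases. We then determine
all classes which satisfy it, both for ordinary categories and for categories
linear over a connected Noetherian ring.
\end{abstract}

Behind the equivalence between Lawvere theories and finitary monads lies a
pairing of limits with colimits. A theory is described using certain limits,
and its monad is recognized by the preservation of those colimits which commute
with them. Lack and Rosick\'y \cite{LR} turned this observation into a general
theorem. They work over a monoidal category $\V$ with a class $\Phi$ of weights,
call a colimit {\em $\Phi$-flat} if it commutes in $\V$ with $\Phi$-limits, and
call a monad {\em $\Phi$-accessible} if it preserves $\Phi$-flat colimits. On
any locally $\Phi$-presentable $\V$-category they obtain an equivalence between
$\Phi$-accessible monads and Lawvere $\Phi$-theories. The hypothesis is their
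Axiom~A, now often called weak soundness, which asks that $\Phi$-continuous
weights be $\Phi$-flat.

The correspondence has since been extended to general arities by Bourke and
Garner \cite{BG} and by Lucyshyn-Wright and Parker \cite{LWP}. In that
generality the monads which occur are the {\em nervous} ones: those whose
algebras agree with the models of their theory. To recognize nervous monads by
preservation of colimits, both papers impose a further condition on the
arities (saturated in the first, eleutheric in the second), and show that it is
sufficient. Examples of classes satisfying Axiom~A are collected in
\cite{ABLR,LT,Tendas}. This leaves two questions: whether the theorem of
\cite{LR} can hold without Axiom~A, and whether there are examples still to be
found. Our answers are as follows.

\paragraph{Axiom A is necessary.}
Suppose that $\Phi$ includes terminal objects, or that every non-initial object
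of $\V$ receives a map from the terminal object. The second condition holds for
sets, posets, categories, simplicial sets, and all pointed bases. Then the
equivalence holds if and only if Axiom~A does
(Theorem~\ref{thm:main}). If neither condition is assumed, this is false
(Example~\ref{ex:frame}).

\paragraph{For ordinary categories there are seven kinds of theory.}
When $\V=\Set$, the equivalence holds if and only if $\Phi$ generates one of the
classes in the following table, where $\lambda$ is an infinite regular cardinal
(Theorem~\ref{thm:set}). The notation is explained in Section~\ref{sect:set}.
\begin{center}
\begin{tabular}{lll}
class & limits used by the theories & colimits preserved by the monads\\ \hline
$\bS^{1}$ & absolute limits & all colimits\\
$\bS^{\le1}$ & terminal object & connected colimits\\
$\bS^{\ge1}$ & non-empty finite products & sifted colimits, initial object\\
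$\bS$ & finite products & sifted colimits\\
$\bL_\lambda^{1}$ & connected $\lambda$-small limits & $\lambda$-filtered colimits, coproducts\\
$\bL_\lambda^{\ge1}$ & non-empty $\lambda$-small limits & $\lambda$-filtered colimits, initial object\\
$\bL_\lambda$ & $\lambda$-small limits & $\lambda$-filtered colimits
\end{tabular}
\end{center}
That these classes work is standard; the new point is that no others do. This
should be compared with the paper \cite{BJLS} of Bjerrum, Johnstone, Leinster,
and Sawin. They consider the conjecture that the seven classes obtained for
$\lambda=\omega$ are the only finitary ones closed under the Galois connection
given by commutation. They refute it with infinitely many examples, and observe
that a full classification would be at least as hard as that of the finite
simple groups. We find that the conjecture becomes true once Axiom~A is imposed.

\paragraph{For linear categories there are two.}
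Let $\V$ be the category of modules over a commutative Noetherian ring with
connected spectrum, such as $\mathbb{Z}$ or a field. Then the equivalence holds
if and only if $\Phi$ generates either the $\lambda$-small products or the
$\lambda$-small limits, for some $\lambda$ (Theorem~\ref{thm:mod}).

\paragraph{Nothing is gained by starting from the colimits.}
Over these bases, suppose that the monads preserving some arbitrary class of
colimits are determined by their theories. Then they are the $\Phi$-accessible
monads for one of the listed classes (Theorem~\ref{thm:colimits}).

\medskip
We do not have such a list for other bases; in particular the cases of posets
and of categories remain open.

\subsection*{Outline of paper}

Section~\ref{sect:review} fixes notation. In Section~\ref{sect:key} we extract
from Axiom~A a lifting property, which is the main tool in both
classifications. The necessity of the axiom is proved in
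Section~\ref{sect:Lawvere}. Sections~\ref{sect:set} and~\ref{sect:mod} treat
sets and modules, and Section~\ref{sect:colimits} draws the results together.

\section{Review of weights and flatness}\label{sect:review}

Throughout, $\V=(\V_0,\ot,I)$ is a complete and cocomplete symmetric monoidal
closed category, with initial object $0$ and terminal object $1$. Categories and
functors are enriched over $\V$, and $\I$ is the unit $\V$-category. Our
references are \cite{Kelly,KS}.

For a small $\A$ we write $\P\A$ for $[\A\op,\V]$, and $y$ for the Yoneda
embedding. A {\em weight} is an object $W$ of some $\P\E$ with $\E$ small. If
$\Phi$ is a class of weights, $\Phi\A$ is the closure of the representables in
$\P\A$ under $\Phi$-colimits. A cocontinuous functor $\P\A\to\P\E$ which takes
representables into $\Phi\E$ takes all of $\Phi\A$ into $\Phi\E$. We always
suppose that $\Phi$ is {\em locally small}, meaning that each $\Phi\A$ is
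essentially small.

A weight is {\em zero} if all its values are initial; the corresponding limits
are terminal objects. We agree that if $\Phi$ contains a zero weight then it
contains the one with empty domain, and we then say that $\Phi$ {\em includes
terminal objects}. In that case every $\Phi\A$ contains the initial presheaf.

A weight $F$ is {\em $\Phi$-flat} if $F*-$ preserves $\Phi$-limits, or
equivalently if $\P\E(W,-)$ preserves $F$-weighted colimits for each $W\in\Phi$.
Such weights form a class $\Phi^+$, which contains the representables and is
closed under retracts and $\Phi$-flat colimits. A functor is
{\em $\Phi$-accessible} if it preserves $\Phi$-flat colimits.

In the other direction, for a class $\Psi$ let $\Psi^-$ consist of the
{\em $\Psi$-presentable} weights: those $W\in\P\E$ for which $\P\E(W,-)$
preserves $\Psi$-colimits. The members of $\Psi^-$ with domain $\E\op$ include
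the representables, and are closed in $\P\E$ under absolute colimits and
$\Psi^-$-colimits; so they are precisely the objects of $\Psi^-\E$. Put
$\Phibar=\Phi^{+-}$. This class contains $\Phi$ and has the same flat weights.
We call $\Phi$ {\em closed} if $\Phi=\Phibar$.

Finally, write $J:\Phi\A\to\P\A$ for the inclusion, and $NX$ for the presheaf
$\P\A(J-,X)$ on $\Phi\A$. The functor $N:\P\A\to\P(\Phi\A)$ is
$\Phi$-accessible, it identifies $\P\A$ with the category of $\Phi$-continuous
functors $(\Phi\A)\op\to\V$, and $X\cong NX*J$.

\section{Key consequences of Axiom A}\label{sect:key}

The condition of \cite{LR} is the following.

\begin{quotation}\noindent
{\bf Axiom A.} Whenever $\C$ is small and $\Phi$-cocomplete, each
$\Phi$-continuous functor $F:\C\op\to\V$ is $\Phi$-flat.
\end{quotation}

We begin with a known reformulation; see \cite[Section~2]{Tendas}.

\begin{proposition}\label{prop:nerve}
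Axiom~A holds if and only if $NX$ is $\Phi$-flat for every small $\A$ and every
$X\in\P\A$.
\end{proposition}

\proof
One direction holds because $NX$ is $\Phi$-continuous. For the other, let $F$ be
as in the axiom. Since $\C$ is $\Phi$-cocomplete, $y:\C\to\Phi\C$ has a left
adjoint $Q$ with $Qy\cong1$. The functors $NF$ and $FQ\op$ are $\Phi$-continuous
and agree on representables, so they are isomorphic. By adjointness $FQ\op$ is
the left Kan extension of $F$ along $y\op$. Thus $F*D\cong F*DQy\cong NF*DQ$
naturally in $D:\C\to\V$, and the right side preserves $\Phi$-limits in $D$.
\endproof

Suppose that Axiom~A holds, that $W\in\Phibar\E$, and that $L:\P\A\to\P\E$ is
cocontinuous. Then $\P\E(W,L-)$ preserves the $\Phi$-flat colimit
$X\cong NX*J$, and so the canonical map
\begin{equation}\label{eq:coend}
\int^{U\in\Phi\A}\P\A(U,X)\ot\P\E(W,LU)\longrightarrow\P\E(W,LX)
\end{equation}
is invertible.

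For the rest of this section, $\V$ is either $\Set$ or the category $\RMod$ of
modules over a commutative ring $R$. Let $\Phi^\natural\A$ be the closure of
$\Phi\A$ under retracts, and in the linear case also under finite direct sums.
We say that $\Phi$ {\em generates} a class $\Theta$ if, for each small $\A$, the
members of $\Theta$ with domain $\A\op$ are the objects of $\Phi^\natural\A$.
The surjectivity of \eqref{eq:coend} gives:

\begin{lemma}[Lifting]\label{lem:lift}
Let $\Phi$ satisfy Axiom~A, let $W\in\Phibar\E$, and let $L:\P\A\to\P\E$ be
cocontinuous. Every morphism $W\to LX$ factors through $Lx:LU\to LX$ for some
$x:U\to X$ with $U\in\Phi^\natural\A$.
\end{lemma}

\begin{proposition}\label{prop:closed}
If $\Phi$ satisfies Axiom~A, then it generates $\Phibar$, which is locally small
and satisfies Axiom~A. Conversely, if $\Phi$ generates a class $\Theta$ which
satisfies Axiom~A, then so does $\Phi$, and $\Phi^+=\Theta^+$.
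\end{proposition}

\proof
We always have $\Phi^\natural\A\subseteq\Phibar\A$. Under Axiom~A the reverse
inclusion follows by applying Lemma~\ref{lem:lift} to the identity of $W$, with
$L$ the identity functor. A $\Phibar$-continuous functor on a $\Phibar$-complete
category is $\Phi$-continuous, hence $\Phi$-flat, hence $\Phibar$-flat.

For the converse, $\Phi\subseteq\Theta\subseteq\Phibar$, so $\Phi^+=\Theta^+$,
and $\Theta\A=\Phi^\natural\A$. Now $\Theta\A$ is obtained from $\Phi\A$ by
adding absolute colimits. So restriction to $\Phi\A$ gives equivalences on
weights and on diagrams, and leaves weighted colimits unchanged. The flatness of
$NX$ on $\Theta\A$ therefore implies its flatness on $\Phi\A$, and
Proposition~\ref{prop:nerve} applies.
\endproof

Thus it is enough to classify the closed classes satisfying Axiom~A. The last
lemma of this section will be used to bound the size of their weights.

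For a set $\kappa$, let $\Lambda_\kappa$ be the free $\V$-category on the poset
consisting of a least element $o$ and pairwise incomparable elements
$\alpha\in\kappa$. A presheaf $U$ on it is a family of maps $U_\alpha\to U_o$.
For $S\subseteq\kappa$ let $X_S$ be the wide pushout of the maps
$yo\to y\alpha$ with $\alpha\in S$. It has value $I$ at $o$ and on $S$, and $0$
elsewhere. In particular $X_\kappa$ is the weight for $\kappa$-fold wide
pushouts.

\begin{lemma}\label{lem:bound}
Let $\Theta$ be a closed class satisfying Axiom~A, and $\lambda$ an infinite
regular cardinal. Suppose that
\begin{enumerate}[(a)]
\item every morphism from a weight in $\Theta$ to a coproduct factors through
the coproduct of fewer than $\lambda$ of the summands;
\item for every $\kappa$, every $U\to X_\kappa$ with $U\in\Theta\Lambda_\kappa$
factors through some $X_S$ with $|S|<\lambda$.
\end{enumerate}
Then every weight in $\Theta$ is $\lambda$-presentable.
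\end{lemma}

\proof
Present $W\in\Theta\E$ as the quotient of a coproduct $P$ of representables by a
set $\kappa$ of relations, each identifying two elements. Write $P_S$ for the
quotient by the relations in $S$. The maps $P\to P_{\{\alpha\}}$ determine a
cocontinuous $L:\P\Lambda_\kappa\to\P\E$ with $LX_S=P_S$, and so with
$LX_\kappa=W$. By Lemma~\ref{lem:lift} and (b), $W$ is a retract of some $P_S$
with $|S|<\lambda$. The relations in $S$ involve fewer than $\lambda$ summands
of $P$, so $P_S$ is the coproduct of a $\lambda$-presentable presheaf and some
representables. By (a), all but fewer than $\lambda$ of these can be discarded.
\endproof

\section{Lawvere theories}\label{sect:Lawvere}

In this section $\V$ is again arbitrary. Let $\C$ be small and
$\Phi$-cocomplete, and let $\K=\PhiCts(\C\op,\V)$ be the category of
$\Phi$-continuous presheaves. It contains $\C$, and is closed in $\P\C$ under
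limits and $\Phi$-flat colimits. Write $\Mnd_\Phi(\K)$ for the category of
$\Phi$-accessible monads on $\K$.

A {\em Lawvere $\Phi$-theory} is a $\Phi$-continuous identity-on-objects functor
$E:\C\op\to\LL$. These, with functors under $\C\op$, form a category
$\Law_\Phi(\C)$. A {\em model} is a functor $M:\LL\to\V$ with $ME\in\K$. Each
monad $T$ has a theory, with $\LL(c,d)=\K(d,Tc)$ and Kleisli composition, and
this defines
$$\thy:\Mnd_\Phi(\K)\to\Law_\Phi(\C).$$

\begin{remark}\label{rmk:arities}
In \cite{LR} the arities are taken to be all the $\Phi$-presentable objects of
$\K$. Under Axiom~A these form the Cauchy completion of $\C$
\cite[Section~3]{Tendas}, and the difference is immaterial. Without the axiom
there may be more of them; we return to that choice in
Section~\ref{sect:colimits}.
\end{remark}

We shall use the following condition.

\begin{quotation}\noindent
{\bf Condition H.} Either $\Phi$ includes terminal objects, or every non-initial
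object of $\V$ receives a morphism from $1$.
\end{quotation}

\begin{theorem}\label{thm:main}
Consider the following statements about $\Phi$:
\begin{enumerate}[(i)]
\item Axiom~A holds;
\item for every small $\Phi$-cocomplete $\C$, the functor $\thy$ is an
equivalence;
\item for every small $\A$, a morphism of $\Phi$-accessible monads on $\P\A$ is
invertible as soon as its components at the objects of $\Phi\A$ are.
\end{enumerate}
We always have (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and (i) implies that
algebras agree with models. Under Condition~H the three statements are
equivalent.
\end{theorem}

The first implication is the theorem of \cite{LR}; see also \cite{BG,LWP}. For
the converse we need a way of turning functors into monads. Identify
$\P(\A+\I)$ with $\P\A\times\V$, and write $\pi$ for the projection to $\P\A$. A
functor $H:\P\A\to\V$ gives a monad
$$T_H(X,Y)=(X,Y+HX)$$
on $\P(\A+\I)$, with unit the coprojection and multiplication the codiagonal of
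$HX$. It preserves any class of colimits which $H$ preserves. A transformation
$\alpha:H\to H'$ gives a monad morphism $T_\alpha$. The component of $T_\alpha$
at $U$ is invertible whenever $\alpha_{\pi U}$ is, and its component at $(X,0)$
is $(1,\alpha_X)$. Condition~H is used to control the objects $\pi U$.

\begin{lemma}\label{lem:proj}
Assume Condition~H, and let $U\in\Phi(\A+\I)$. Then $\pi U$ is either initial or
a retract of an object of $\Phi\A$, and $N(\pi U)$ is $\Phi$-flat.
\end{lemma}

\proof
If $\pi U$ is a retract of an object of $\Phi\A$, then $N(\pi U)$ is a retract
of a representable, and so is flat. If $\Phi$ includes terminal objects, then
the cocontinuous functor $\pi$ takes representables into $\Phi\A$, and so
$\pi U\in\Phi\A$. We may therefore suppose that $\Phi$ contains no zero weight,
and that non-initial objects receive maps from $1$.

Let $U=(X,Y)$. If some $Xa$ is non-initial, there is a map $Y\to1\to Xa$, and so
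$X$ is a retract of $X+Y\cdot ya$. The latter lies in $\Phi\A$, since
$(X,Y)\mapsto X+Y\cdot ya$ is cocontinuous and preserves representables.

It remains to show that $N0$ is flat when $0\notin\Phi\A$. We claim that
$\P\E(W,0)\cong0$ for every non-zero weight $W$. This is clear if $0\cong1$. If
not, there is no map $1\to0$, so any object with a map to $0$ is initial. Choose
$e$ with $We$ non-initial. A map $1\to[We,0]$ would give $I\to[We,0]$ and so
$We\to0$, which is impossible. Hence $[We,0]$ is initial, and so is $\P\E(W,0)$,
which maps to it. The claim shows both that $N0$ is a zero weight and that zero
weights are $\Phi$-flat.
\endproof

\noindent{\sc Proof of Theorem~\ref{thm:main}:}
We recall why (i) implies (ii). Each $X\in\K$ is flat, so $X\cong X*y$ is a flat
colimit of objects of $\C$. Hence a $\Phi$-accessible $H:\K\to\K$ satisfies
$HX\cong X*Hy$. Conversely, each $G:\C\to\K$ extends to the $\Phi$-accessible
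functor $X\mapsto X*G$. These colimits are computed in $\P\C$. Restriction
therefore identifies $\Phi$-accessible endofunctors with those profunctors
$\C\to\P\C$ which land in $\K$, and it takes composition to composition of
profunctors. Monoids in such profunctors are the Lawvere $\Phi$-theories, and
their actions on objects of $\K$ are the models.

To see that (ii) implies (iii), take $\C=\Phi\A$ and use the fact that an
equivalence is conservative.

Now assume (iii) and Condition~H. Let $W\in\P\E$ lie in $\Phi$, let
$D:\Phi\A\to\P\E$ be any functor, and consider the comparison
$$\alpha_X:NX*\P\E(W,D-)\longrightarrow\P\E(W,NX*D).$$
Both sides are $\Phi$-accessible functors of $X\in\P\A$, since $N$ and
$\P\E(W,-)$ are so. By Lemma~\ref{lem:proj}, $\alpha_{\pi U}$ is invertible for
every $U\in\Phi(\A+\I)$. Thus $T_\alpha$ is invertible by (iii), and so every
$\alpha_X$ is invertible. As $W$ and $D$ were arbitrary, every $NX$ is
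$\Phi$-flat, and Proposition~\ref{prop:nerve} gives (i).
\endproof

Condition~H cannot simply be dropped.

\begin{example}\label{ex:frame}
Let $\V$ be the frame obtained from the power set of $\NN$ by adding a new top
element $\top$, with $\ot=\wedge$. Let $\Phi$ consist of the weights on
countable discrete $\V$-categories having at least one value which is a cofinite
subset of $\NN$. We show that (ii) holds and (i) fails.

The category $\Phi\I$ consists of $\top$ and the cofinite sets, and
$N\emptyset$ sends $c$ to the finite set $\NN\setminus c$ (empty if $c=\top$).
If $D$ is constant at $\top$, then $N\emptyset*D=\NN$. Thus
$N\emptyset*[\NN,D]=\NN$, whereas $[\NN,N\emptyset*D]=\top$. So $N\emptyset$ is
not $\Phi$-flat, and Axiom~A fails.

For (ii), let $\C$ be given; we may suppose it non-empty. Both $\V$ and $\K$ are
small and complete, hence locally presentable. By the main theorem of \cite{BG},
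$\thy$ is an equivalence between nervous monads and Lawvere $\Phi$-theories.
Nervous monads are $\Phi$-accessible, since models are closed under flat
colimits in $[\LL,\V]$. So we must show that a $\Phi$-accessible $T$ is nervous.
Here this says that if $X\in\K$ satisfies $\K(a,X)\le\K(Ta,X)$ for all $a\in\C$,
then $TX\le X$.

Every countably directed subset of $\V$ has a greatest element, so countably
directed joins are $\Phi$-flat. Now $X$ is the countably directed join of the
objects $U=\bigvee_{d\in S}Xd\cdot d$, for countable sets $S$ of objects of
$\C$. It therefore suffices to prove $TU\le X$. For $c\in\C$ and
$w_n=\{n,n+1,\ldots\}$, the object $a=U\vee w_n\cdot c$ lies in $\C$, and so
\begin{equation}\label{eq:frame}
\K(TU,X)\ge\K(Ta,X)\ge\K(a,X)=[w_n,Xc]\ge\{0,\ldots,n-1\}.
\end{equation}
Letting $n$ vary, we get $\NN\wedge(TU)c\le Xc$ for all $c$. If $TU$ never takes
the value $\top$, we are done. Otherwise $Xc\ge\NN=w_0$ for some $c$, and
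\eqref{eq:frame} with $n=0$ gives $\K(TU,X)=\top$.
\end{example}

\section{Possible classes of limits: sets}\label{sect:set}

Let $\V=\Set$. Write $\bS$ for the class of retracts of finite coproducts of
representables, and $\bL_\lambda$ for the class of $\lambda$-presentable
presheaves; the latter are the retracts of $\lambda$-small colimits of
representables \cite{AR}. Write $\pi_0W$ for the colimit of $W$, its set of
connected components. The superscripts $1$, $\le1$, and $\ge1$ restrict a class
to those $W$ with the indicated number of components.

\begin{theorem}\label{thm:set}
A class $\Phi$ satisfies Axiom~A if and only if it generates one of
$$\bS^1,\quad\bS^{\le1},\quad\bS^{\ge1},\quad\bS,\quad
\bL^1_\lambda,\quad\bL^{\ge1}_\lambda,\quad\bL_\lambda,$$
where $\lambda$ is an infinite regular cardinal.
\end{theorem}

We first recall why each listed class $\Theta$ satisfies the axiom; by
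Proposition~\ref{prop:closed} this proves one direction. The category $\Theta\A$
consists of the members of $\Theta$ with domain $\A\op$, and colimits weighted
by $NX$ are conical colimits over $\Theta\A/X$. For $\bS^1$ there is nothing to
prove. In the other six cases, taken in order, the colimits which exist in
$\Theta\A/X$ make it connected; sifted or empty; sifted; a disjoint union of
$\lambda$-filtered categories; $\lambda$-filtered or empty; and
$\lambda$-filtered. In each case colimits of that shape commute with
$\Theta$-limits, so $NX$ is flat.

This also accounts for the last column of the table in the introduction. Those
colimits are flat; and a functor $H$ on $\P\A$ which preserves them satisfies
$HX\cong NX*HJ$, so is $\Theta$-accessible.

For the other direction, fix a closed class $\Theta$ satisfying Axiom~A. We must
show that it is on the list. The class $\Theta\I$ of sets contains $1$, is
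closed under retracts, and contains $\pi_0W$ for every $W\in\Theta$.

\begin{lemma}\label{lem:coprod}
If a set $\mu$ lies in $\Theta\I$, then $\Theta$ contains the weight for
$\mu$-fold coproducts.
\end{lemma}

\proof
That weight is the terminal presheaf on the discrete category $\mu$. The
coproduct functor $\Set^\mu\to\Set$ sends it to $\mu$. By Lemma~\ref{lem:lift},
the identity of $\mu$ factors through $\sum_\alpha U_\alpha\to\mu$ for some $U$
in $\Theta$. Each $U_\alpha$ is then non-empty, so the terminal presheaf is a
retract of $U$.
\endproof

The proof now divides according to whether $\Theta$ contains the weight for
pushouts. The special role of spans goes back to a lemma of Foltz; see
\cite[Lemma~2.2]{BJLS}.

\begin{proposition}
If $\Theta$ does not contain the weight for pushouts, then it is one of $\bS^1$,
$\bS^{\le1}$, $\bS^{\ge1}$, and $\bS$.
\end{proposition}

\proof
The weight for pushouts is the terminal presheaf $X$ on $\Lambda_{\{1,2\}}$. Let
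$U\in\Theta\Lambda_{\{1,2\}}$. Since $X$ is not a retract of $U$, the maps
$U_1\to U_o\leftarrow U_2$ have disjoint images. It follows that $U\to X$
factors through $y1+y2$.

Let $W\in\Theta\E$, and write it as the coequalizer of $f,g:Q\to P$, where $P$
and $Q$ are coproducts of representables. Then $W$ is the pushout of
$(f,1),(g,1):Q+P\to P$. This span determines a cocontinuous $L$ with $LX=W$ and
$L(y1+y2)=P+P$. By Lemma~\ref{lem:lift}, $W$ is a retract of $P+P$. Thus every
weight in $\Theta$ is a coproduct of retracts of representables.

Next we show that $\Theta\I$ contains no infinite set. As in the known failure
of soundness for countable products \cite{ABLR}, the obstruction is the
existence of arbitrarily long zigzags. If $\Theta\I$ contains an infinite set,
then it contains $\NN$. Consider the presheaf category of directed graphs. By
the previous paragraph, each graph in $\Theta$ is a disjoint union of single
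vertices and single edges with distinct endpoints. Let $X$ be the graph
$0\to1\to2\to\cdots$, and apply \eqref{eq:coend} with $W=\NN$ and $L=\pi_0$. The
right side is a singleton. The left side is the set of components of the
category of triples
$$(U,\ x:U\to X,\ g:\NN\to\pi_0U)$$
with $U$ in $\Theta$. To such a triple assign the sequence whose $n$th term is
the least vertex in the image under $x$ of the component $g(n)$. A morphism of
triples changes each term by at most $1$, so boundedness of the sequence is
constant on components. But the graph with vertex set $\NN$ and no edges lies in
$\Theta$, and it gives both bounded and unbounded sequences. This is a
contradiction.

By Lemma~\ref{lem:coprod} it follows that $\Theta$ consists of those $W\in\bS$
with $\pi_0W\in\Theta\I$. If $\Theta\I$ contains a set with more than one
element, then it contains $2$, is closed under binary coproducts, and so
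contains all non-empty finite sets. It may or may not contain the empty set.
This leaves the four stated possibilities.
\endproof

\begin{proposition}
If $\Theta$ contains the weight for pushouts, then it is one of $\bL^1_\lambda$,
$\bL^{\ge1}_\lambda$, and $\bL_\lambda$, for some infinite regular $\lambda$.
\end{proposition}

\proof
Let $\lambda$ be the least cardinal such that $\Theta$ does not contain the
weight for $\lambda$-fold wide pushouts. It exists because $\Theta\Lambda_1$ is
essentially small, while the $\mu$-fold wide pushout of its non-identity map of
representables has at least $\mu$ elements. It is infinite and regular, because
a wide pushout indexed by $\sum_iS_i$ is the wide pushout of those indexed by
the $S_i$.

We verify the hypotheses of Lemma~\ref{lem:bound}. If some $W\in\Theta$ had at
least $\lambda$ components, then $\lambda$ would lie in $\Theta\I$. By
Lemma~\ref{lem:coprod}, $\Theta$ would contain $\lambda$-fold coproducts, and
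these together with pushouts give $\lambda$-fold wide pushouts. So every
$W\in\Theta$ has fewer than $\lambda$ components, which gives (a).

For (b), let $U\in\Theta\Lambda_\kappa$. Since $U_o=\pi_0U$, we have
$|U_o|<\lambda$. Suppose that some $u\in U_o$ lies in the image of $U_\alpha$
for all $\alpha$ in a set $S$ of cardinality $\lambda$. Let
$q:\Lambda_\kappa\to\Lambda_S$ fix $o$ and $S$, and send everything else to $o$.
The left Kan extension of $U$ along $q$ lies in $\Theta\Lambda_S$. It has a
global element, given by $u$ and a choice of preimages. So the terminal presheaf
on $\Lambda_S$ lies in $\Theta$, contrary to the choice of $\lambda$. By
regularity, fewer than $\lambda$ of the $U_\alpha$ are non-empty, which is (b).
Therefore $\Theta\subseteq\bL_\lambda$.

For the lower bound, let $F$ be $\Theta$-flat. The functor $F*-$ preserves
$\lambda$-small wide pullbacks. Its factorization through $\Set/\pi_0F$ also
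preserves the terminal object, and hence all $\lambda$-small limits. So $F*-$
preserves connected $\lambda$-small limits. It preserves all $\lambda$-small
limits if $\pi_0F=1$, and all non-empty limits if $\pi_0F=\emptyset$. A
connected (or non-empty) member of $\bL_\lambda$ is a retract of a connected (or
non-empty) $\lambda$-small colimit of representables. Since $\Theta$ is closed,
we conclude that $\bL_\lambda^1\subseteq\Theta$, and we can finish as follows.

If $\Theta\I$ contains only singletons, then $\Theta=\bL^1_\lambda$. If it
contains $\emptyset$, then $\pi_0F=1$ for every flat $F$, and
$\Theta=\bL_\lambda$. In the remaining case it contains $2$ but not $\emptyset$.
Then the diagonal $\pi_0F\to(\pi_0F)^2$ is invertible for every flat $F$, so
$\pi_0F$ has at most one element, and $\Theta=\bL^{\ge1}_\lambda$.
\endproof

This completes the proof of Theorem~\ref{thm:set}.

\section{Possible classes of limits: modules}\label{sect:mod}

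Now let $\V=\RMod$. Write $\bS_\lambda$ for the class of retracts of direct sums
of fewer than $\lambda$ representables; this is the class for $\lambda$-small
products. Write $\bL_\lambda$ for the class of $\lambda$-presentable presheaves,
which are the cokernels of maps between such direct sums.

\begin{theorem}\label{thm:mod}
Let $R$ be a non-zero commutative Noetherian ring with no idempotents other than
$0$ and $1$. A class $\Phi$ satisfies Axiom~A if and only if it generates
$\bS_\lambda$ or $\bL_\lambda$ for some infinite regular cardinal $\lambda$.
\end{theorem}

Once again sufficiency is easy. Every presheaf $X$ is a $\lambda$-filtered
colimit of $\lambda$-presentable ones. For either class, such colimits are flat,
and so are preserved by $N$. For $\bL_\lambda$ this shows at once that $NX$ is
flat. For $\bS_\lambda$, cokernels are flat as well, because products of modules
are exact. Thus $NX$ is built from representables by flat colimits, and is flat.
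This is the point of difference from $\Set$, where infinite products do not give
an example.

For necessity, fix a closed class $\Theta$ satisfying Axiom~A. Call a sequence
$X''\to X'\to X\to0$ in $\P\A$ {\em $\Theta$-exact} if $\P\A(U,-)$ takes it to
an exact sequence for each $U\in\Theta\A$. The left side of \eqref{eq:coend} is
a right exact functor of $NX$, so we have:

\begin{lemma}\label{lem:exact}
Cocontinuous functors between presheaf categories preserve $\Theta$-exact
sequences.
\end{lemma}

The role of spans is now played by arrows. Consider the presheaf category whose
objects $U$ are the homomorphisms $f:U_0\to U_1$ of $R$-modules. Its
representables are $(0\to R)$ and the identity $(R\to R)$, and the weight for
kernels and cokernels is $Z=(R\to0)$. A morphism $m:M\to P$ in any $\P\E$
determines a cocontinuous functor $L_m$ into $\P\E$, which sends $U$ to the
pushout of
$$U_0\ot P\longleftarrow U_0\ot M\longrightarrow U_1\ot M.$$
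In particular $L_mZ=\coker m$.

A morphism $U\to Z$ is a linear map $\varphi:U_0\to R$, and a morphism $Z\to U$
is an element $v\in\ker f$. Let $\fj$ be the set of all $\varphi(v)$ which arise
in this way from some $U$ in $\Theta$. Since $\Theta$ is closed under finite
direct sums, $\fj$ is an ideal. Since it is closed under retracts, $\fj=R$ if
and only if $Z\in\Theta$. The next result holds for any commutative ring.

\begin{proposition}\label{prop:ideal}
We have $\Ext^1(W,Y)=0$ whenever $W\in\Theta\E$ and $Y\in\P\E$ satisfies
$\fj Y=0$. Furthermore, $\fj^2=\fj$.
\end{proposition}

\proof
Write $B=R/\fj$, and embed it in an injective $R$-module $D$. The sequence
$$(0\to D)\longrightarrow(R\to D)\longrightarrow Z\longrightarrow0,$$
in which $R\to D$ is the composite through $B$, is $\Theta$-exact. Indeed its
first map is the kernel of the second. And if $U$ is in $\Theta$ and
$\varphi:U_0\to R$, then $U_0\to R\to D$ kills $\ker f$, and so extends along
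$f$. Apply Lemma~\ref{lem:exact} to the functor $U\mapsto\coker f$. We find that
$D\to D/B\to0\to0$ is $\Theta$-exact. Thus $\Hom(C,D)\to\Hom(C,D/B)$ is
surjective for each module $C\in\Theta\I$, which is to say that
$\Ext_R^1(C,B)=0$.

We may use this to replace $D$ by $B$. If $U$ is in $\Theta$, then
$\coker f\in\Theta\I$. For $\varphi:U_0\to R$, the composite $U_0\to B$ factors
through the image of $f$, and then extends to $U_1$ because
$\Ext_R^1(\coker f,B)=0$. So
$$(0\to B)\longrightarrow(R\to B)\longrightarrow Z\longrightarrow0$$
is $\Theta$-exact.

Now let $W\in\Theta\E$, and let $m:M\to P$ be the kernel of an epimorphism
$P\to W$ with $P$ projective. The functor $L_m$ sends $(R\to B)\to Z$ to
$P/\fj M\to W$, which therefore splits by Lemma~\ref{lem:exact}. Hence
$M/\fj M$ is a retract of $P/\fj M$. If $\fj Y=0$, every map $M\to Y$ factors
through $M/\fj M$, and so extends to $P$. This proves that $\Ext^1(W,Y)=0$.

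By the long exact sequence, the same holds if merely $\fj^2Y=0$. Apply this to
the kernel $(0\to R/\fj^2)$ of the epimorphism $(R\to R/\fj^2)\to Z$. It follows
that every $\varphi:U\to Z$ with $U$ in $\Theta$ lifts to $(R\to R/\fj^2)$. This
forces $\varphi(\ker f)\subseteq\fj^2$, and so $\fj\subseteq\fj^2$.
\endproof

From now on $R$ is as in the theorem. A finitely generated idempotent ideal is
generated by an idempotent, so $\fj$ is either $0$ or $R$.

Let $\lambda$ be the least cardinal such that $\Theta$ does not contain the
weight for $\lambda$-fold direct sums. It exists since $\Theta\I$ is essentially
small and $R\neq0$. It is infinite since finite direct sums are absolute, and
regular since a direct sum of direct sums is again one. Thus
$\bS_\lambda\subseteq\Theta$.

\begin{proposition}\label{prop:support}
Any morphism $g:W\to\bigoplus_\alpha M_\alpha$ with $W\in\Theta$ has fewer than
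$\lambda$ non-zero components.
\end{proposition}

\proof
If not, then after projecting we may suppose that the index set is $\lambda$ and
that all components are non-zero. The weight for $\lambda$-fold direct sums is
the constant family $X=(R)_{\alpha<\lambda}$, seen as a presheaf on a discrete
category. The cocontinuous functor $U\mapsto\bigoplus_\alpha U_\alpha\ot M_\alpha$
sends $X$ to $\bigoplus_\alpha M_\alpha$. By Lemma~\ref{lem:lift} there is a
$\varphi:U\to X$, with $U$ in $\Theta$, such that
\begin{equation}\label{eq:image}
\textnormal{the $\alpha$th component of $g$ has image in }\fa_\alpha M_\alpha,
\end{equation}
where $\fa_\alpha\subseteq R$ is the image of $\varphi_\alpha$. In particular,
each $\fa_\alpha$ is non-zero.

We now repeat the argument with $U$ in place of $W$. For $M_\alpha$ we take the
module $\fa_\alpha$, concentrated at $\alpha$, and for $g$ the surjection
induced by $\varphi$. This gives $\varphi':U'\to X$ whose images $\fa'_\alpha$
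satisfy $\fa_\alpha=\fa'_\alpha\fa_\alpha$, by \eqref{eq:image}. By Nakayama's
lemma, no prime in $\Supp\fa_\alpha$ contains $\fa'_\alpha$. Nor then does any
minimal prime below such a prime. Since supports of ideals are closed,
$\Supp\fa'_\alpha$ contains every irreducible component of $\Spec R$ which meets
$\Supp\fa_\alpha$.

The space $\Spec R$ is connected, with a finite number $n$ of irreducible
components. So after $n$ repetitions all the ideals have support $\Spec R$, and
after one more they are all equal to $R$. We then have an epimorphism from a
weight in $\Theta$ onto the projective $X$. Thus $X\in\Theta$, contrary to the
choice of $\lambda$.
\endproof

\noindent{\sc Proof of Theorem~\ref{thm:mod}:}
If $\fj=0$, each $W\in\Theta$ is projective by Proposition~\ref{prop:ideal}. It
is therefore a retract of a direct sum of representables, and by
Proposition~\ref{prop:support} fewer than $\lambda$ summands are needed. Thus
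$\Theta=\bS_\lambda$.

If $\fj=R$, then each $\Theta\A$ is closed under cokernels, so
$\bL_\lambda\subseteq\Theta$. For the reverse inclusion we use
Lemma~\ref{lem:bound}. Hypothesis (a) is Proposition~\ref{prop:support}. For
(b), apply the same proposition to the composite
$$U\longrightarrow X_\kappa\longrightarrow X_\kappa/X_\emptyset\cong
\bigoplus_{\alpha\in\kappa}X_{\{\alpha\}}/X_\emptyset.$$
If $S$ indexes its non-zero components, then $|S|<\lambda$ and $U\to X_\kappa$
factors through $X_S$. Thus $\Theta=\bL_\lambda$.
\endproof

\section{The range of the correspondence}\label{sect:colimits}

In this section $\V$ is $\Set$, or $\RMod$ with $R$ as in
Theorem~\ref{thm:mod}. Condition~H then holds for every $\Phi$. By a
{\em listed} class we mean one of those in Theorem~\ref{thm:set} or
Theorem~\ref{thm:mod}, as appropriate. Combining these with
Theorem~\ref{thm:main}, we obtain:

\begin{corollary}
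The functor $\thy:\Mnd_\Phi(\K)\to\Law_\Phi(\C)$ is an equivalence for every
small $\Phi$-cocomplete $\C$ if and only if $\Phi$ generates a listed class. For
any other $\Phi$, there is a presheaf category carrying a non-invertible
morphism of $\Phi$-accessible monads which induces an isomorphism of their
theories.
\end{corollary}

One might still hope for further correspondences by choosing the colimits first,
without requiring them to be the flat ones for any class of limits. The arities
would then be the objects presentable with respect to those colimits. Our last
result shows that this leads back to the same list.

\begin{theorem}\label{thm:colimits}
Let $\Psi$ be any class of weights for which $\Psi^-$ is locally small. Suppose
that, on each presheaf category, a morphism of $\Psi$-cocontinuous monads is
invertible as soon as its components at the $\Psi$-presentable objects are. Then
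$\Psi^-$ is a listed class, and a functor between presheaf categories preserves
$\Psi$-colimits if and only if it is $\Psi^-$-accessible.
\end{theorem}

\proof
The class $\Phi=\Psi^-$ is closed, and $\Psi\subseteq\Phi^+$. So
$\Phi$-accessible functors are $\Psi$-cocontinuous, and
Theorem~\ref{thm:main}(iii) holds. Hence $\Phi$ satisfies Axiom~A, and being
closed it is listed.

It remains to show that a $\Psi$-cocontinuous functor $H$ on $\P\A$ is
$\Phi$-accessible. Colimits of presheaves are pointwise, so we may take the
codomain to be $\V$. The canonical map $\alpha_X:NX*HJ\to HX$ has
$\Phi$-accessible domain, and is invertible for $X\in\Phi\A$.

We claim that $\alpha_0$ is also invertible. If $0\notin\Phi\A$, then $\V=\Set$
and some $F\in\Psi$ has $\pi_0F\neq1$. Since $H$ preserves the $F$-weighted
colimit of the diagram constant at $0$, the projection $\pi_0F\times H0\to H0$
is bijective. Thus $H0$ is empty, and the claim follows.

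Since $\Phi\A$ is closed under retracts, Lemma~\ref{lem:proj} now shows that
$T_\alpha$ is invertible at every object of $\Phi(\A+\I)$. By hypothesis
$T_\alpha$ is invertible, and so $\alpha$ is.
\endproof

The case $\Psi=\Phi^+$ covers the choice of arities in
Remark~\ref{rmk:arities}. If the $\Phi$-presentable presheaves form small
categories, and the equivalence holds with these as arities, then $\Phi$ has the
same flat weights as a listed class.

\end{document}
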